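\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\adv}{ADV}
\DeclareMathOperator{\cost}{cost}
\newcommand{\opt}{\mathtt{OPT}}
\newcommand{\drsc}{\ensuremath{\mathtt{DRSC}}}
\newcommand{\unset}{\mathcal{P}}
\newcommand{\bX}{\bar X}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\title{Distributionally Robust Score Classification\\ and Halfspace Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
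\maketitle

\begin{abstract}
In stochastic score classification, independent tests are run one at a time until it is known which of several intervals contains their weighted total score. The goal is to minimize the expected cost. Special cases include $k$-of-$n$ testing and the evaluation of symmetric Boolean functions and halfspaces. With known probabilities, one can efficiently find a fixed test order that is within a constant factor of the best adaptive policy. We determine what remains of this guarantee in the distributionally robust model, where an adversary picks each probability from a given interval. Earlier work on this model covers only $k$-of-$n$ testing, and compares only to fixed orders. For unit weights, and hence for all symmetric functions, we find an order within a constant factor of the best adaptive randomized policy, for arbitrary costs and intervals. For general weights, we obtain a ratio of $O(\sqrt n)$, which improves to $O(\log n)$ if either the costs or the weights are polynomially bounded. This loss is unavoidable, even for a single halfspace. The adaptivity gap is $\Theta(\sqrt n)$ in general and $\Theta(\log n)$ under unit costs, and there is no $n^{1/2-\epsilon}$-approximation algorithm unless $\mathsf{P}=\mathsf{NP}$.
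\end{abstract}

\section{Introduction}

Many diagnostic procedures add up the weighted results of several tests and report the range in which the total falls, such as low, medium or high risk. Tests are costly, and the range is often settled before all of them have been run. Choosing which tests to run, and in what order, is the \emph{stochastic score classification} problem~\cite{GGHK18}. It contains several of the main problems in sequential testing (see the survey~\cite{Unl25}). A single threshold gives halfspace evaluation, unit weights give symmetric functions, and both together give $k$-of-$n$ testing.

When the outcome probabilities are known, Ghuge, Gupta and Nagarajan~\cite{GGN25} showed that a fixed order of the tests, computable in polynomial time, costs at most a constant times the best adaptive policy. In applications, however, the probabilities are estimates. Tan and Nagarajan~\cite{TN26} therefore proposed a distributionally robust model, in which each probability is only known to lie in an interval and a solution is judged by its worst-case expected cost. They gave approximation algorithms for $k$-of-$n$ testing, relative to the best fixed order, when the costs are unit or the probabilities are bounded away from $0$ and $1$.

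This raises a basic question: \emph{do the constant-factor guarantees of sequential testing survive when the distribution is uncertain?} We answer it for score classification, with respect to both efficient approximation and the value of adaptivity. The guarantees survive for all symmetric functions. They fail for halfspaces, and we determine by how much.

\subsection{Problem Definition}

\paragraph{Score classification.}
There are $n$ tests. Test $i\in[n]$ has a cost $c_i\ge0$, an integer weight $a_i\ge1$ and a random score $X_i$. Its possible scores form a subset of $\{0,\dots,a_i\}$ that contains $0$ and $a_i$. The scores are independent. In the standard \emph{binary} case, $X_i=a_i$ if the test passes and $X_i=0$ if it fails. (A negative weight can be removed by complementing its test.)

Let $\bX_i=a_i-X_i$ and $W=\sum_i a_i$. For a set $S$ of tests we write $X(S)=\sum_{i\in S}X_i$, and similarly $\bX(S)$, $a(S)$ and $c(S)$. Let $\Delta$ be the ratio of the total cost $c([n])$ to the smallest positive cost.

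We are given a set of thresholds $\Theta\subseteq\{1,\dots,W\}$, and must decide for every $\theta\in\Theta$ whether $X([n])\ge\theta$. Once the tests in $S$ have been performed, the smallest and largest possible totals are $X(S)$ and $W-\bX(S)$. We say that $\theta$ is \emph{open after $S$} if
\begin{equation}\label{eq:open}
X(S)<\theta\le W-\bX(S).
\end{equation}
Testing stops when no threshold is open. \emph{Halfspace evaluation} is the binary case with $|\Theta|=1$.

A \emph{non-adaptive} solution is a permutation $\sigma$ of the tests, which is followed until testing stops. A \emph{policy} $\pi$ may select each test based on the earlier outcomes and on its own random bits. We write $\cost(\pi)$ for the random cost that it incurs.

\paragraph{The distributionally robust setting.}
The distribution $D_i$ of $X_i$ is only known to lie in a nonempty compact \emph{uncertainty set} $\unset_i$. Let $\unset$ be the set of product distributions $D$ with $D_i\in\unset_i$ for all $i$. Let $C(\pi,D)=\E_D[\cost(\pi)]$, and define
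\[
\adv(\pi)=\max_{D\in\unset}C(\pi,D).
\]
So the adversary knows the policy, but fixes $D$ before testing begins.

\begin{definition}[Distributionally robust score classification, \drsc]
Find a solution $\pi$ that minimizes $\adv(\pi)$. We let $\opt=\inf_\pi\adv(\pi)$, where $\pi$ ranges over all adaptive randomized policies.
\end{definition}

The \emph{adaptivity gap} of a class of instances is the supremum of $\min_\sigma\adv(\sigma)/\opt$, where $\sigma$ ranges over permutations.

\begin{definition}
An \emph{interval instance} has binary tests, and $\unset_i$ allows every pass probability $p_i\in[\ell_i,r_i]$. Here we identify $D$ with the vector $\vec p$.
\end{definition}

The problem of~\cite{TN26} is to find the best permutation for an interval instance with unit weights and one threshold. For general uncertainty sets, we assume that the minima over $\unset_i$ of $\E[\min\{X_i,\tau\}]$ and $\E[\min\{\bX_i,\tau\}]$ can be computed in polynomial time for any $\tau$. For intervals they are $\ell_i\min\{a_i,\tau\}$ and $(1-r_i)\min\{a_i,\tau\}$. For moment constraints, total variation balls and Wasserstein balls over an explicit list of scores, they are linear programs.

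\subsection{Results and Techniques}

We begin with unit weights.

\begin{theorem}\label{thm:unit}
For interval instances with unit weights, there is a polynomial-time algorithm that finds a permutation $\sigma$ with $\adv(\sigma)\le O(1)\cdot\opt$.
\end{theorem}

For $k$-of-$n$ testing with general costs, the ratio in~\cite{TN26} is $O(1/\sqrt\epsilon)$. It requires all intervals to lie in $[\epsilon,1-\epsilon]$, and it compares to the best permutation. Theorem~\ref{thm:unit} has neither restriction, and it applies to every symmetric function. We show that the adversary loses only a constant factor by moving the mean score towards the nearest threshold. The move ends either at $\vec\ell$ or $\vec r$, where an algorithm for known probabilities applies, or at a vector centered on a threshold. In the latter case, no policy is much better than testing in increasing order of cost.

Our main result concerns general weights. It consists of the following algorithm and the lower bounds after it.

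\begin{theorem}\label{thm:general}
For \drsc{} with arbitrary weights and uncertainty sets, there is a polynomial-time algorithm that finds a permutation $\sigma$ with
\[
\adv(\sigma)\le O\bigl(\min\{\sqrt n,\ 1+\log\Delta\}\bigr)\cdot\opt .
\]
On interval instances, the same permutation also satisfies $\adv(\sigma)\le O(1+\log W)\cdot\opt$.
\end{theorem}

Like the algorithm of~\cite{GGN25}, ours works in phases with doubling budgets, and collects both passes and failures in each phase. The new difficulty is that an adversary who makes passes scarce makes failures plentiful, so no single distribution need be bad for both goals. We show that after one more greedy step, the algorithm is ahead of every low-cost set of tests in at least one of the two goals, \emph{on every outcome}. The adversary then has to obstruct only the other goal.

The permutations in Theorems~\ref{thm:unit} and~\ref{thm:general} do not depend on $\Theta$. We have not tried to optimize their constants. The next result shows that both terms in the minimum above are tight.

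\begin{theorem}\label{thm:gap}
For halfspace evaluation on interval instances, the adaptivity gap is $\Theta(\sqrt n)$. Under unit costs it is $\Theta(\log n)$. The lower bounds hold even when random permutations are compared to deterministic adaptive policies.
\end{theorem}

One might still hope for a better ratio by comparing only to permutations, or by using an adaptive algorithm. Neither helps by much.

\begin{theorem}\label{thm:hard}
Consider halfspace evaluation on interval instances, with ratios measured against the best permutation.
\begin{enumerate}[label=(\alph*)]
\item For any fixed $\epsilon>0$, no polynomial-time algorithm finds an $n^{1/2-\epsilon}$-approximate permutation, unless $\mathsf P=\mathsf{NP}$.
\item When all costs lie in $\{1,\dots,n\}$, no polynomial-time algorithm finds an $o(\log n/\log\log n)$-approximate permutation, unless the exponential time hypothesis (ETH) fails.
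\item Both bounds extend to randomized polynomial-time algorithms that choose their tests adaptively, assuming $\mathsf{NP}\not\subseteq\mathsf{P/poly}$ and non-uniform ETH, respectively.
\end{enumerate}
\end{theorem}

We use ETH~\cite{IP01} only through its consequence that 3-SAT on $v$ variables cannot be solved in time $2^{o(v)}$. The non-uniform version rules out circuits of size $2^{o(v)}$.

The lower bounds use halfspaces made of many levels, where a level matters only if all earlier levels end in an exact tie. To keep the later levels relevant, the adversary must set each level in a prescribed way. A solution that knows this setting is cheap. The adversary can punish it by deviating, but only once, since a deviation breaks the tie. A solution that does not know the setting pays at every level.

Finally, the algorithms of~\cite{TN26} are derived from approximations to $\adv(\sigma)$. For halfspaces, this value is NP-hard to approximate within any factor (Proposition~\ref{prop:adv}). The algorithm in Theorem~\ref{thm:general} never evaluates it.

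\subsection{Related Work}

With known probabilities, adaptive $k$-of-$n$ testing can be solved exactly~\cite{Ben81}. Its adaptivity gap is $2$, and its non-adaptive version has an approximation scheme under unit costs~\cite{NRS25}. For halfspaces, \cite{DHK16} gave an adaptive $3$-approximation algorithm. Score classification was introduced in~\cite{GGHK18}. The constant ratio of~\cite{GGN25} was later improved to $3+2\sqrt2$ for unit weights~\cite{PS24}. Certification problems with known but correlated distributions are studied in~\cite{GMS26}.

Distributionally robust optimization is surveyed in~\cite{KSW25}. Approximation algorithms are known for single-stage problems with given marginals~\cite{ADSY12} and for two-stage covering problems~\cite{LS19}. Recently, \cite{MSV26} studied binary search with an uncertain distribution, against a benchmark that knows the distribution. We know of no earlier guarantee in the model of~\cite{TN26} for functions other than $k$-of-$n$.

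Several of our tools come from earlier work. The three orders used in Section~\ref{sec:unit} correspond to the three cases of the algorithm in~\cite{TN26}, and the coordinate-wise monotonicity step in Lemma~\ref{lem:interval} is theirs. In Section~\ref{sec:general}, the phase structure and Lemma~\ref{lem:knap} adapt~\cite{GGN25}, which in turn uses the critical scale idea of~\cite{JLLS20}. The pruning argument in Lemma~\ref{lem:prune} goes back to work on P-selective sets~\cite{Sel79}, and our use of advice in Theorem~\ref{thm:hard}(c) is in the spirit of~\cite{Ko83}.

\subsection{Preliminaries}

We write $A\lesssim B$ if $A$ is at most an absolute constant times $B$.

\subsubsection{Poisson Binomial Distributions}

Let $Y$ be a sum of independent Bernoulli variables, with mass function $g$, mean $m$ and standard deviation $s$. We use two known facts; see~\cite{TT23} for background.

\begin{theorem}[\cite{Dar64,TT23}]\label{thm:mode}
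The function $g$ is log-concave, and its support is an interval. It is non-decreasing up to $\lfloor m\rfloor$ and non-increasing from $\lceil m\rceil$ onwards.
\end{theorem}

\begin{theorem}[\cite{AN24}]\label{thm:llt}
If $s\ge1$, then $\bigl|g(z)-\frac{1}{s\sqrt{2\pi}}e^{-(z-m)^2/(2s^2)}\bigr|\lesssim 1/s^2$ for every integer $z$.
\end{theorem}

It follows that there is an absolute constant $s_0\ge8$ such that
\begin{equation}\label{eq:pbd}
\frac1{1+s}\lesssim\max_z g(z)\lesssim\frac1{1+s},
\qquad\text{and}\qquad
g(z)\gtrsim\frac1s\ \text{ if } s\ge s_0,\ |z-m|\le2s.
\end{equation}
(For $s<s_0$, the lower bound on $\max g$ comes from Chebyshev's inequality.)

\begin{lemma}\label{lem:mass}
If a possibly infinite interval $I$ of integers contains a point $z$ with $|z-m|\le\frac34$, then $\Pr[Y\in I]\gtrsim\min\{1,|I|/(1+s)\}$.
\end{lemma}
\begin{proof}
If $s\ge s_0$, then $I$ has at least $\min\{|I|,s\}$ points within distance $2s$ of $m$, and we apply~\eqref{eq:pbd}.

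If $s<s_0$, it suffices to show $g(z)\gtrsim1$. This holds by~\eqref{eq:pbd} if $z$ is a mode. Otherwise, by symmetry, we may assume that $z-1=\lfloor m\rfloor$ is a mode. We are again done if $g(z)\ge g(z-1)/2$. If not, log-concavity gives $g(z+k)\le2^{-k}g(z)$ for all $k\ge0$. Then
\[
\tfrac14\le m-(z-1)\le\sum_{k\ge0}(k+1)\,g(z+k)\le4g(z).\qedhere
\]
\end{proof}

\subsubsection{Non-Adaptive Solutions}

\begin{theorem}[\cite{GGN25}]\label{thm:nominal}
Given binary tests with known probabilities $\vec p$, one can find in polynomial time a permutation $\sigma^{\vec p}$, independent of $\Theta$, such that $C(\sigma^{\vec p},\vec p)\lesssim C(\pi,\vec p)$ for every policy $\pi$.
\end{theorem}

Section~\ref{sec:general} also yields this statement, for all $\vec p\in[0,1]^n$. We combine permutations by the usual cost-balanced round robin~\cite{AHKU17}.

\begin{lemma}\label{lem:merge}
Any three permutations can be merged into one that costs at most three times the cheapest of them, for every outcome and every set of thresholds.
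\end{lemma}
\begin{proof}
The finishing time of a test in a permutation is the cost of the prefix that ends with it. Sort the tests by the least of their three finishing times. For any $x$, the tests for which this is at most $x$ form a prefix of cost at most $3x$. That prefix contains every prefix of cost at most $x$ of each given permutation.
\end{proof}

\section{Unit Weight Score Classification}\label{sec:unit}

In this section we prove Theorem~\ref{thm:unit}. Let $\sigma^c$ order the tests by increasing cost. The algorithm returns the merge $\sigma$ of $\sigma^c$, $\sigma^{\vec\ell}$ and $\sigma^{\vec r}$.

Let $\mu(\vec p)=\sum_{i=1}^n p_i$. For $\Theta'\subseteq\Theta$, let $C_{\Theta'}$ denote the expected cost incurred until no threshold of $\Theta'$ is open. When $w$ tests remain, $\theta$ is open exactly if the number of passes so far lies in the \emph{window}
\[
N_\theta=\{\theta-w,\dots,\theta-1\}.
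\]
We will use the symmetry that exchanges passes with failures, and $\theta$ with $n+1-\theta$.

\subsection{Moving the Mean Towards a Threshold}

\begin{lemma}\label{lem:interval}
Let $Y$ and $Y'$ be sums of independent Bernoulli variables with probability vectors $\vec q$ and $\vec p$, where $\vec q\le\vec p$. If $I$ is a finite interval of integers with $\min I\le\E[Y]+\frac12$, then $\Pr[Y'\in I]\lesssim\Pr[Y\in I]$.
\end{lemma}
\begin{proof}
Let $g,m,s$ refer to $Y$, and let $g',m',s'$ refer to $Y'$. We first claim that
\begin{equation}\label{eq:flat}
g'(z)\lesssim1/s\qquad\text{if } s\ge s_0\text{ and } z\le m+2s.
\end{equation}
If $s'^2\ge s^2/2$, this follows from~\eqref{eq:pbd}. Otherwise, since $x(1-x)$ is $1$-Lipschitz on $[0,1]$, we have $m'-m\ge s^2-s'^2>s^2/2$. So $m'-z\ge s^2/4$, and Chebyshev's inequality gives $g'(z)\le8/s^2$. This proves~\eqref{eq:flat}.

Suppose that $I$ contains a point within $\frac12$ of $m$. If $s<s_0$ or $|I|>s$, then $\Pr[Y\in I]\gtrsim1$ by Lemma~\ref{lem:mass}. Otherwise all points of $I$ are at most $m+2s$. Then \eqref{eq:flat} and Lemma~\ref{lem:mass} give $\Pr[Y'\in I]\lesssim|I|/s\lesssim\Pr[Y\in I]$.

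In the remaining case $I$ lies below $m$, and we show that $g'(z)\lesssim g(z)$ for every integer $z<m$.
\begin{itemize}
\item Case $z\le m-1$. Raise the coordinates from $\vec q$ to $\vec p$ one at a time. The derivative of the mass at $z$ with respect to the current coordinate is $\Pr[Z=z-1]-\Pr[Z=z]$, where $Z$ is the sum of the other variables. As $\E[Z]\ge m-1\ge z$, this is non-positive by Theorem~\ref{thm:mode}. So $g'(z)\le g(z)$.
\item Case $m-1<z<m$. If $s\ge s_0$, we use~\eqref{eq:pbd} and~\eqref{eq:flat}. Suppose that $s<s_0$. By log-concavity, $\Pr[Y\le y]/g(y)=\sum_{k\ge0}g(y-k)/g(y)$ is non-decreasing in $y$ on the support. The point $z=\lfloor m\rfloor$ is in the support, and some mode is at least $z$. Hence
\[
g'(z)\le\Pr[Y'\le z]\le\Pr[Y\le z]\le g(z)/\max g\lesssim g(z).\qedhere
\]
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:move}
Let $\vec q\le\vec p$, and suppose that $\theta\le\mu(\vec q)+\frac12$ for all $\theta\in\Theta'$. Then $C_{\Theta'}(\rho,\vec p)\lesssim C_{\Theta'}(\rho,\vec q)$ for every permutation $\rho$.
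\end{lemma}
\begin{proof}
Consider a prefix $S$ of $\rho$, with $w\ge1$ tests remaining. The next test is performed exactly if $X(S)\in\bigcup_{\theta\in\Theta'}N_\theta$. Each maximal interval of this union starts at a point
\[
\theta-w\le\mu(\vec q)+\tfrac12-w\le\sum_{i\in S}q_i+\tfrac12.
\]
Apply Lemma~\ref{lem:interval} to each such interval, multiply by the cost of the next test, and sum over $S$.
\end{proof}

\subsection{Centered Distributions}

We now show that adaptivity is of little use when the mean is centered on some threshold, wherever the other thresholds are.

\begin{lemma}\label{lem:center}
If $\mu(\vec q)=\theta^*-\frac12$ for some $\theta^*\in\Theta$, then $C(\sigma^c,\vec q)\lesssim C(\pi,\vec q)$ for every policy $\pi$.
\end{lemma}
\begin{proof}
Number the tests so that $\sigma^c=\langle n,\dots,1\rangle$, and let $c_{n+1}=0$. The cost of any solution is $\sum_{w=1}^n(c_w-c_{w+1})H_w$, where $H_w$ is the number of tests in $[w]$ that it performs. The coefficients are non-negative, so it suffices to compare $\E[H_w]$ for the two solutions, for each $w$.

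Fix $w$, and let $H$ be the value of $H_w$ for $\pi$. Let $Y=\sum_{i>w}X_i$ have mass function $g$, mean $m$ and standard deviation $s$. Let $N=\bigcup_{\theta\in\Theta}N_\theta$. The permutation $\sigma^c$ reaches $[w]$ only if $Y\in N$. So the lemma follows from the two inequalities
\begin{align}
w\Pr[Y\in N]&\lesssim\E[H]+w\min\Bigl\{1,\frac w{1+s}\Bigr\},\label{eq:c1}\\
w\min\Bigl\{1,\frac w{1+s}\Bigr\}&\lesssim\E[H].\label{eq:c2}
\end{align}

\emph{Proof of~\eqref{eq:c1}.} Suppose that $Y=\theta-k$ with $\theta\in\Theta$ and $1\le k\le w$. To close $\theta$, the policy must find $k$ passes or $w+1-k$ failures in $[w]$. As $\sum_{k=1}^w\min\{k,w+1-k\}\ge w^2/4$, we get
\[
\E\bigl[H\cdot\mathbf 1(Y\in N_\theta)\bigr]\ge\frac{w^2}4\min_{N_\theta}g.
\]
Therefore
\[
w\Pr[Y\in N_\theta]\le w^2\max_{N_\theta}g\le4\E\bigl[H\cdot\mathbf 1(Y\in N_\theta)\bigr]+w^2\Bigl(\max_{N_\theta}g-\min_{N_\theta}g\Bigr).
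\]
Sum this over a minimal family of windows that covers $N$. Each integer lies in at most two of these windows. Moreover, $\sum_z|g(z+1)-g(z)|=2\max g$ by unimodality. So $w\Pr[Y\in N]\le8\E[H]+4w^2\max g$. Together with~\eqref{eq:pbd} and the trivial bound $w\Pr[Y\in N]\le w$, this gives~\eqref{eq:c1}.

\emph{Proof of~\eqref{eq:c2}.} Let $b=\sum_{i\le w}q_i$. By symmetry we may assume that $b\le w/2$. Let $h=\lfloor b+\frac14\rfloor$, so that $h\le w/2$ and $-\frac14\le b-h<\frac34$. Let $I$ consist of the $\lceil w/4\rceil$ consecutive integers ending at $\theta^*-1-h$. Since $m=\theta^*-\frac12-b$, this endpoint equals $m+(b-h)-\frac12$, which is within $\frac34$ of $m$. By independence and two applications of Lemma~\ref{lem:mass},
\[
\Pr\bigl[X([w])\le h\text{ and }Y\in I\bigr]\gtrsim\min\Bigl\{1,\frac w{1+s}\Bigr\}.
\]
On this event the total score is below $\theta^*$. To close $\theta^*$, the policy must find at least
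\[
Y+w-\theta^*+1\ge w-h-\lceil w/4\rceil+1>w/4
\]
failures in $[w]$. This gives~\eqref{eq:c2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Fix a policy $\pi$ and a vector $\vec p\in\unset$. Let $\Theta^-=\{\theta\in\Theta:\theta\le\mu(\vec p)+\frac12\}$ and $\Theta^+=\Theta\setminus\Theta^-$. Then $C(\sigma,\vec p)\le C_{\Theta^-}(\sigma,\vec p)+C_{\Theta^+}(\sigma,\vec p)$. We bound the first term. The second is symmetric, with $\vec r$ in place of $\vec\ell$.

We may assume that $\Theta^-$ is nonempty. Let $\theta^*=\max\Theta^-$. If $\theta^*\le\mu(\vec\ell)+\frac12$, then Lemmas~\ref{lem:merge} and~\ref{lem:move} and Theorem~\ref{thm:nominal} give
\[
C_{\Theta^-}(\sigma,\vec p)\le3C_{\Theta^-}(\sigma^{\vec\ell},\vec p)\lesssim C(\sigma^{\vec\ell},\vec\ell)\lesssim C(\pi,\vec\ell)\le\adv(\pi).
\]
Otherwise, the segment from $\vec\ell$ to $\vec p$ contains a vector $\vec q\in\unset$ with $\mu(\vec q)=\theta^*-\frac12$. Now Lemmas~\ref{lem:merge}, \ref{lem:move} and~\ref{lem:center} give
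\[
C_{\Theta^-}(\sigma,\vec p)\le3C_{\Theta^-}(\sigma^c,\vec p)\lesssim C(\sigma^c,\vec q)\lesssim C(\pi,\vec q)\le\adv(\pi).\qedhere
\]
\end{proof}

\section{General Weight Score Classification}\label{sec:general}

We now prove Theorem~\ref{thm:general}. A weighted sum need not be unimodal, so moving its mean tells us little about the chance that a threshold is open. Instead, our analysis leaves the adversary's choice unchanged on the tests that the algorithm has already performed, and modifies it only on the others.

\subsection{The Algorithm}

Scale the costs so that the smallest positive cost is $1$. Let $\delta=1/16$ and $\kappa=321$. The permutation starts with the set $S_{-1}$ of zero-cost tests. It is then built in phases $j=0,\dots,J$, where $J=\lceil\log_2\Delta\rceil$. Let $S_j$ be the set of tests listed by the end of phase $j$.

Phase $j$ has budget $B=2^j$ and considers the tests $R=\{i\notin S_{j-1}:c_i\le B\}$. If $c(R)\le\kappa B$, it lists all of $R$, and we call it \emph{exhaustive}. Otherwise it makes several greedy choices. Given non-negative values $\vec v=(v_i)_{i\in R}$, sort $R$ by decreasing $v_i/c_i$. Let $G(\vec v)$ be the shortest prefix of cost at least $\kappa B$, and let $\lambda(\vec v)$ be the ratio $v_i/c_i$ of its last test. Then
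\begin{equation}\label{eq:greedy}
v_i\ge\lambda(\vec v)\,c_i\ \text{ for } i\in G(\vec v),\qquad v_i\le\lambda(\vec v)\,c_i\ \text{ for } i\in R\setminus G(\vec v).
\end{equation}
As values we use the weights $\vec a$, the all-ones vector $\vec 1$, and the worst-case truncated means
\[
v_i^+(\tau)=\min_{D_i\in\unset_i}\E\bigl[\min\{X_i/\tau,1\}\bigr],\qquad
v_i^-(\tau)=\min_{D_i\in\unset_i}\E\bigl[\min\{\bX_i/\tau,1\}\bigr].
\]

\begin{algorithm}[h]
\caption{General Weight Algorithm}\label{alg:main}
\begin{algorithmic}[1]
\State Let $\sigma$ list the zero-cost tests. Below, tests that are already listed are skipped.
\For{$j=0,1,\dots,J$}
  \State Set $B=2^j$ and $R=\{i\notin S_{j-1}:c_i\le B\}$.
  \If{$c(R)\le\kappa B$}
    \State Append $R$ to $\sigma$.
  \Else
    \State Append $G(\vec a)$ and $G(\vec 1)$.
    \For{$\vec v\in\{\vec v^+,\vec v^-\}$}
      \State Find the least $\tau\in\{1,2,4,\dots\}$ with $\lambda(\vec v(\tau))\le\delta/B$.
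      \State Append $G(\vec v(\tau))$. If $\tau>1$, also append $G(\vec v(\tau/2))$.
    \EndFor
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Since $v_i^\pm(\tau)/c_i\le W/\tau$, each search ends with $\tau\le2WB/\delta$. So Algorithm~\ref{alg:main} runs in polynomial time. Phase $J$ is exhaustive, and $S_J=[n]$.

For the analysis, fix $D\in\unset$ and a policy $\pi$, and let $V=\adv(\pi)$. Let $U_j$ be the event that some threshold is open after $S_j$, and let $u_j=\Pr_D[U_j]$. Phase $j$ costs at most $6(\kappa+1)2^j$, and it is reached only on $U_{j-1}$. So
\begin{equation}\label{eq:algcost}
C(\sigma,D)\lesssim\sum_{j=-1}^{J}2^ju_j.
\end{equation}

\subsection{Non-Completion Probabilities in a Single Phase}

Let $O_j$ be the set of tests in the longest initial part of the run of $\pi$ that costs at most $2^j$. If a threshold is open after $O_j$, then $\cost(\pi)>2^j$. By~\eqref{eq:open}, it follows that
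\begin{equation}\label{eq:compare}
\text{if $U_j$ occurs, }X(O_j)\le X(S_j)\text{ and }\bX(O_j)\le\bX(S_j),\quad\text{then }\cost(\pi)>2^j.
\end{equation}
The key observation is that one of these two inequalities always holds, and that the outcomes in $S_j$ tell us which one.

\begin{lemma}\label{lem:heavy}
Each outcome of the tests in $S_j$ can be labeled \emph{pass-heavy} or \emph{fail-heavy} so that the following holds, for every set $O$ with $c(O)\le2^j$ and all outcomes outside $S_j$. In the pass-heavy case $X(O)\le X(S_j)$, and in the fail-heavy case $\bX(O)\le\bX(S_j)$.
\end{lemma}
\begin{proof}
If the phase is exhaustive, then $O\subseteq S_j$ and either label works. Otherwise let $G=G(\vec a)$, $\lambda=\lambda(\vec a)$ and $Q=\{i\in G:X_i\ge a_i/2\}$. Label the outcome pass-heavy if $c(Q)\ge3B$. In that case $c(Q\setminus O)\ge2B$. Since $O\setminus S_j\subseteq R\setminus G$, the inequalities~\eqref{eq:greedy} give
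\[
X(O\setminus S_j)\le a(O\setminus S_j)\le\lambda B\le\tfrac12\,a(Q\setminus O)\le X(S_j\setminus O).
\]
Hence $X(O)\le X(S_j)$. If $c(Q)<3B$, then $c(G\setminus Q)\ge3B$, and the same argument applies to $\bX$ and $G\setminus Q$.
\end{proof}

The adversary can make the other inequality likely, using only the tests outside $S_j$.

\begin{lemma}\label{lem:knap}
For each phase $j$ there are distributions $D_i^+\in\unset_i$, for $i\notin S_j$, with the following property. If $D'\in\unset$ uses these distributions outside $S_j$, then, conditioned on any outcome of $S_{j-1}$,
\[
\Pr_{D'}\bigl[X(O_j)>X(S_j)\bigr]\le\tfrac18.
\]
There are also distributions $D_i^-\in\unset_i$ with the same property for $\bX$. On interval instances, we can take $D_i^+$ and $D_i^-$ to have pass probabilities $\ell_i$ and $r_i$, respectively.
\end{lemma}
\begin{proof}
By symmetry we consider only $X$. In an exhaustive phase $O_j\subseteq S_j$, and there is nothing to prove. Otherwise, let $\tau$ be the value chosen for $\vec v^+$, and let $D_i^+$ attain the minimum in $v_i^+(\tau)$. On interval instances, $\ell_i$ attains it. We condition on the outcome of $S_{j-1}$ throughout.

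The event $i\in O_j$ is independent of $X_i$. Also, $O_j\setminus S_j\subseteq R\setminus G(\vec v^+(\tau))$. So~\eqref{eq:greedy} gives
\[
\E\Bigl[\sum_{i\in O_j\setminus S_j}\min\{X_i/\tau,1\}\Bigr]=\E\Bigl[\sum_{i\in O_j\setminus S_j}v_i^+(\tau)\Bigr]\le\frac\delta B\cdot B=\delta.
\]
If $X(O_j\setminus S_j)\ge\tau$, then the sum on the left is at least $1$. Hence $X(O_j\setminus S_j)<\tau$ with probability at least $1-\delta$. If $\tau=1$, this means $X(O_j\setminus S_j)=0$, and we are done.

If $\tau>1$, let $G=G(\vec v^+(\tau/2))\subseteq S_j\setminus S_{j-1}$. By the minimality of $\tau$, every $i\in G$ has $v_i^+(\tau/2)>\delta c_i/B$. Condition further on the random bits of $\pi$, on $O_j$, and on the outcomes in $O_j$. The tests in $G\setminus O_j$ remain independent, with their original distributions, and these lie in the sets $\unset_i$. So
\[
Z=\sum_{i\in G\setminus O_j}\min\{2X_i/\tau,1\}
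\]
has mean $\eta\ge\delta(\kappa-1)=20$ and variance at most $\eta$. By Chebyshev's inequality, $\Pr[Z<2]\le\eta/(\eta-2)^2\le\delta$. If $Z\ge2$, then $X(S_j\setminus O_j)\ge\tau$.

Thus $X(O_j\setminus S_j)<\tau\le X(S_j\setminus O_j)$ with probability at least $1-2\delta=\frac78$.
\end{proof}

\begin{lemma}\label{lem:phase}
We have $2^ju_j\le4V$ for all $j=-1,0,\dots,J$.
\end{lemma}
\begin{proof}
On $U_{-1}$, the policy pays at least $1$. So $u_{-1}\le C(\pi,D)\le V$.

For $j\ge0$, let $D^{j,+}\in\unset$ agree with $D$ on $S_j$ and use the distributions $D_i^+$ elsewhere. Define $D^{j,-}$ in the same way from the $D_i^-$. Consider the event that $U_j$ occurs and the outcome of $S_j$ is fail-heavy. It depends only on $S_j$, so it has the same probability under $D$ and $D^{j,+}$. By Lemma~\ref{lem:heavy} and~\eqref{eq:compare}, it implies one of the following:
\begin{itemize}
\item $\cost(\pi)>2^j$, or
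\item $U_{j-1}$ occurs and $X(O_j)>X(S_j)$.
\end{itemize}
By Lemma~\ref{lem:knap}, the second has probability at most $u_{j-1}/8$ under $D^{j,+}$. Pass-heavy outcomes are handled in the same way using $D^{j,-}$. Adding the two bounds,
\begin{equation}\label{eq:rec}
u_j\le\tfrac14u_{j-1}+\Pr_{D^{j,+}}[\cost(\pi)>2^j]+\Pr_{D^{j,-}}[\cost(\pi)>2^j].
\end{equation}
Markov's inequality now gives $2^ju_j\le\frac12\cdot2^{j-1}u_{j-1}+2V$, and the lemma follows by induction.
\end{proof}

\subsection{Summing Over Phases}

Lemma~\ref{lem:phase} and~\eqref{eq:algcost} already give the ratio $O(1+\log\Delta)$. For the other two bounds, we charge many phases to a single distribution. We use the fact that every random variable $Z\ge0$ satisfies
\begin{equation}\label{eq:dyadic}
\sum_{j\ge0}2^j\Pr[Z>2^j]\le2\E[Z].
\end{equation}

\begin{remark}
If $\unset=\{D\}$, then $D^{j,+}=D^{j,-}=D$ for all $j$. Multiplying~\eqref{eq:rec} by $2^j$ and summing gives $\sum_j2^ju_j\lesssim C(\pi,D)$. This recovers Theorem~\ref{thm:nominal}.
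\end{remark}

\begin{lemma}\label{lem:sqrt}
We have $\sum_j2^ju_j\lesssim\sqrt n\cdot V$.
\end{lemma}
\begin{proof}
Call a phase $j\ge0$ \emph{crowded} if some test outside $S_j$ costs at most $2^j/\sqrt n$. Such a phase is not exhaustive. The set $G(\vec1)$ consists of the cheapest tests in $R$, so each of its tests costs at most $2^j/\sqrt n$. Hence it has at least $\sqrt n$ tests, all of them new. So there are at most $\sqrt n$ crowded phases. By Lemma~\ref{lem:phase}, they contribute $O(\sqrt n\cdot V)$ together with the term $j=-1$.

On $U_j$, the policy must perform a test outside $S_j$. So every other phase has $u_j\le\Pr_D[\sqrt n\cdot\cost(\pi)>2^j]$. By~\eqref{eq:dyadic}, these phases contribute at most $2\sqrt n\cdot V$.
\end{proof}

\begin{lemma}\label{lem:logW}
On interval instances, $\sum_j2^ju_j\lesssim(1+\log W)\cdot V$.
\end{lemma}
\begin{proof}
Let $w_j=W-a(S_j)$ be the remaining weight. If $w_j=0$, then $u_j=0$. Group the other indices into \emph{epochs} according to $\lfloor\log_2w_j\rfloor$. There are at most $1+\log_2W$ epochs, and each consists of consecutive indices. We show that each epoch contributes $O(V)$.

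Let $h$ be the first index of an epoch, and let $j>h$ belong to it. We have $a(O_j\setminus S_{j-1})\le a(S_j\setminus S_{j-1})$. This is clear in an exhaustive phase. In any other phase it holds because, by~\eqref{eq:greedy}, no subset of $R$ of cost at most $B$ has more weight than $G(\vec a)$. Therefore
\begin{equation}\label{eq:half}
a(O_j\setminus S_h)\le w_h-w_j<w_h/2.
\end{equation}
Call a threshold that is open after $S_h$ \emph{low} if $\theta-X(S_h)\le w_h/2$, and \emph{high} otherwise. By~\eqref{eq:half}, a low threshold satisfies $\theta\le W-\bX(O_j)$, and a high threshold satisfies $X(O_j)<\theta$. So $O_j$ can close each of them from only one side.

For $j\ge h$, let $E_j$ be the event that $X(S_j)<\theta$ for some low threshold $\theta$. Let $D'$ agree with $D$ on $S_h$ and use $\ell_i$ elsewhere, and let $e_j=\Pr_{D'}[E_j]$. Given the outcome of $S_h$, lowering the other probabilities makes $E_j$ more likely. So $\Pr_D[E_j]\le e_j$. Also, $e_h\le u_h$.

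For $j>h$ in the epoch, $E_j$ implies $E_{j-1}$, and $E_{j-1}$ depends only on $S_{j-1}$. If $E_j$ occurs and $X(O_j)\le X(S_j)$, then a low threshold is open after $O_j$. Lemma~\ref{lem:knap} applies to the same distribution $D'$ for all these $j$, and gives
\[
e_j\le\tfrac18e_{j-1}+\Pr_{D'}[\cost(\pi)>2^j].
\]
Multiply by $2^j$ and sum over the epoch. By~\eqref{eq:dyadic} and Lemma~\ref{lem:phase}, we get $\sum_j2^je_j\lesssim2^hu_h+C(\pi,D')\lesssim V$.

The event that $\theta\le W-\bX(S_j)$ for some high threshold $\theta$ is bounded in the same way, with $r_i$ in place of $\ell_i$. Finally, $U_j$ implies this event or $E_j$.
\end{proof}

Since $D$ and $\pi$ were arbitrary, Theorem~\ref{thm:general} follows from~\eqref{eq:algcost} and Lemmas~\ref{lem:phase}, \ref{lem:sqrt} and~\ref{lem:logW}.

\section{Lower Bounds for Halfspace Evaluation}\label{sec:lower}

In this section we view tests as $0$-$1$ variables. They are divided into levels $1,\dots,L$. Level $j$ has a linear form $Z_j$ in its own variables, with positive integer coefficients, and a positive integer target $T_j$. The level \emph{ties} if $Z_j=T_j$. Let $f=1$ exactly if $(Z_1,\dots,Z_L)$ is lexicographically at least $(T_1,\dots,T_L)$. This is a halfspace: if the integer $\Lambda$ exceeds every $T_j$ and every possible value of every $Z_j$, then
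\[
f=1\iff\sum_j\Lambda^{L-j}Z_j\ge\sum_j\Lambda^{L-j}T_j.
\]

Each level has one \emph{coin} $z_j$, whose probability is known. All other variables have the interval $[0,1]$. The expected cost of any solution is multilinear in $\vec p$. So we may assume that the adversary fixes each of these other variables to $0$ or $1$. We also use the fact that if flipping a variable changes $f$ at some outcome, then every solution tests it on that outcome.

\subsection{Adaptivity Gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The upper bounds follow from Theorem~\ref{thm:general}. For the lower bounds, level $j$ has a fair coin $z_j$, a number $b_j$ of \emph{pointer bits}, and $t_j=2^{b_j}$ \emph{candidates} $y_{j,0},\dots,y_{j,t_j-1}$. The pointer bits encode an integer $k_j\in\{0,\dots,t_j-1\}$ in binary. Each candidate costs $\gamma_j$, and the other variables cost $1$. Let
\[
Z_j=z_j+2k_j+2\sum_{i=0}^{t_j-1}(2t_j-i)\,y_{j,i},\qquad T_j=4t_j.
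\]
Call $y_{j,k_j}$ the \emph{key} of the level. If the key is $1$, then $Z_j\ge T_j+z_j$. The level ties exactly if $z_j=0$ and the key is the only candidate equal to $1$. Indeed, parity forces $z_j=0$. With no candidate equal to $1$ we have $Z_j<T_j$, and with two we have $Z_j>T_j$. With exactly one, its index must be $k_j$.

\paragraph{An adaptive policy.}
For $j=1,2,\dots,L$, test the pointer bits of level $j$ and then its key.
\begin{itemize}
\item If the key is $0$, test everything in levels $1,\dots,j$ and stop. Level $j$ does not tie, so $f$ is determined.
\item If the key is $1$, test $z_j$. Stop if $z_j=1$ or $j=L$, and otherwise go to the next level. When we stop here, we know that $Z_h\ge T_h$ for all $h\le j$, and that $Z_j>T_j$ or $j=L$. So $f=1$.
\end{itemize}
Level $j$ is reached with probability at most $2^{1-j}$. Once the adversary has fixed its variables, the first case can occur only at the first level whose key is $0$. Hence
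\begin{equation}\label{eq:gapup}
\opt\le\sum_{j=1}^L2^{1-j}(b_j+\gamma_j+1)+\max_j\,2^{1-j}\sum_{h\le j}(b_h+t_h\gamma_h+1).
\end{equation}

\paragraph{Non-adaptive solutions.}
Let the adversary choose each $k_j$ uniformly at random, set the keys to $1$, and set all other candidates to $0$. With probability $2^{-j}$, the first coin equal to $1$ is $z_j$. Flipping the key of level $j$ then changes $f$ from $1$ to $0$, so this key must be tested. In any fixed permutation, its expected rank among the candidates of its level exceeds $t_j/2$. So every permutation costs at least
\begin{equation}\label{eq:gaplow}
\sum_{j=1}^L2^{-j-1}t_j\gamma_j
\end{equation}
on average over the adversary's choices. It follows that for every distribution over permutations, some fixed choice forces at least this cost.

\paragraph{Parameters.}
For unit costs, take $\gamma_j=1$ and $t_j=2^j$. Then $n=\Theta(2^L)$, the bound~\eqref{eq:gapup} is $O(1)$, and~\eqref{eq:gaplow} equals $L/2$. For general costs, let $L$ be a power of two, and take $t_j=L$ and $\gamma_j=2^j$. Then $n=\Theta(L^2)$, the bound~\eqref{eq:gapup} is $O(L)$, and~\eqref{eq:gaplow} equals $L^2/2$.
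\end{proof}

\begin{remark}
The second family has $\log W=\Theta(L\log L)$. So the bound $O(\log W)$ in Theorem~\ref{thm:general} is tight up to a factor $O(\log\log W)$.
\end{remark}

\subsection{Hardness of Approximation}

We now replace the pointer by the solution of an NP-hard problem. The position of the key is then determined by the input, so a good permutation exists, but it is hard to find.

The \emph{size} of a 3-CNF formula is its number of variables plus its number of literal occurrences. For $t\ge2$, we consider tuples $\Phi=(\phi_1,\dots,\phi_t)$ of formulas of size at most $m$. A tuple is \emph{valid} if exactly one of its formulas is satisfiable, and then $i(\Phi)$ denotes the index of that formula. An \emph{eliminator} maps every tuple to an index in $[t]$, and never maps a valid tuple $\Phi$ to $i(\Phi)$.

\begin{lemma}\label{lem:prune}
Satisfiability of a formula $\phi$ of size $m$ can be decided with at most $tm$ calls to an eliminator, plus time polynomial in $t$ and $m$.
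\end{lemma}
\begin{proof}
We keep a list of restrictions of $\phi$ that contains a satisfiable formula if and only if $\phi$ is satisfiable. Initially it contains only $\phi$. For each variable in turn, replace every formula by its two restrictions on that variable. Then, while the list has at least $t$ formulas, call the eliminator on $t$ of them and delete the one it names. If these $t$ formulas include a satisfiable one, then so do the $t-1$ that remain. Each variable causes fewer than $t$ calls. At the end, all formulas are constants.
\end{proof}

\begin{lemma}\label{lem:equation}
Given $\Phi$, we can construct in polynomial time an equation
\begin{equation}\label{eq:ss}
\sum_{i=1}^t\alpha_iy_i+\sum_h\beta_hx_h=T
\end{equation}
in $0$-$1$ variables, with integers $\alpha_i,T\ge0$ and $\beta_h\ge1$. It has at most $M$ variables $x_h$, where $M=O(tm)$ depends only on $t$ and $m$. If $\Phi$ is valid, then~\eqref{eq:ss} has a solution, and in every solution $y_i=1$ exactly for $i=i(\Phi)$.
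\end{lemma}
\begin{proof}
Build a circuit with $O(tm)$ NAND gates whose inputs are $y_1,\dots,y_t$ and a truth assignment. It accepts if exactly one $y_i$ is $1$ and the assignment satisfies that $\phi_i$. For each gate $g$ with inputs $g_1,g_2$, write the equation $g_1+g_2+2g+e=3$, where $e$ is a new $0$-$1$ variable. It can be satisfied by a choice of $e$ exactly if $g=\mathrm{NAND}(g_1,g_2)$. Add an equation that sets the output gate to $1$. Both sides of every equation lie in $\{0,\dots,5\}$. So the system is equivalent to the sum of its equations, multiplied by distinct powers of $8$. The $x_h$ are the variables other than the $y_i$ that occur in this sum.
\end{proof}

\paragraph{The instance.}
Given tuples $\Phi_1,\dots,\Phi_t$, we define an instance $\mathcal I(\Phi_1,\dots,\Phi_t)$ with $L=t$ levels. Let $K=t(M+1)$. Level $j$ uses equation~\eqref{eq:ss} for $\Phi_j$, with fresh variables. We call the $y_i$ \emph{candidates} and the $x_h$ \emph{auxiliary variables}. With $A=1+T+\sum_i\alpha_i+\sum_h\beta_h$, let
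\[
Z_j=Az_j+\sum_i(2A+\alpha_i)y_i+\sum_h\beta_hx_h,\qquad T_j=2A+T.
\]
The coin has $\Pr[z_j=0]=1/K$. The coin and each candidate cost $K^{j-1}$, and each auxiliary variable costs $tK^{j-1}$. The instance has $n=O(t^2m)$ tests, and it can be written down in time polynomial in $t$ and $m$. By the choice of $A$:
\begin{enumerate}[label=(P\arabic*)]
\item\label{p1} If $z_j=1$, then $Z_j>T_j$ when some candidate is $1$, and $Z_j<T_j$ otherwise.
\item\label{p2} Level $j$ ties exactly if $z_j=0$, exactly one candidate is $1$, and~\eqref{eq:ss} holds.
\end{enumerate}
When $\Phi_j$ is valid, the \emph{key} of level $j$ is the candidate with index $i(\Phi_j)$. Let $F_j$ be the event that $z_j$ is the first coin equal to $1$. These events are disjoint, and $\Pr[F_j]\ge K^{1-j}/2$.

\begin{lemma}\label{lem:instance}
Suppose that $\Phi_1,\dots,\Phi_t$ are valid. Let $\vec p^*\in\unset$ fix the candidates and auxiliary variables of each level to a solution of its equation.
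\begin{enumerate}[label=(\roman*)]
\item Some permutation $\sigma^*$ has $\adv(\sigma^*)\le4t$.
\item Under $\vec p^*$, every policy tests the key of level $j$ on the event $F_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) List the levels in order. Within a level, list the coin, the key, the other candidates and then the auxiliary variables. Fix the adversary's variables. Level $j$ is reached only if all earlier levels tie, which has probability at most $K^{1-j}$.

Suppose that level $j$ is reached. Its coin and key cost $2K^{j-1}$. With probability $1/K$ the coin is $0$, and then the rest of the level costs at most $(t+tM)K^{j-1}=K^j$. These two parts contribute at most $3$ per level to the expected cost.

If the coin and the key are both $1$, testing stops by~\ref{p1}. If the coin is $1$ and the key is $0$, then by~\ref{p1} testing stops by the last candidate. This contributes at most $t$ to the expected cost. But a level whose key is $0$ never ties, so only the first such level can be reached. The total is at most $3t+t$.

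(ii) On $F_j$, the first $j-1$ levels tie by~\ref{p2}. The key is the only candidate of level $j$ equal to $1$. By~\ref{p1}, flipping it changes $f$.
\end{proof}

\begin{lemma}\label{lem:permelim}
An algorithm that finds a $(t/16)$-approximate permutation for the instances $\mathcal I$ yields an eliminator that runs this algorithm once.
\end{lemma}
\begin{proof}
Given $\Phi$, run the algorithm on $\mathcal I(\Phi,\dots,\Phi)$ to obtain $\sigma$. Let $k_j(i)$ be the rank in $\sigma$ of candidate $i$ among the candidates of level $j$. Output an index $i$ that maximizes $\sum_jk_j(i)$. This maximum is at least the average over $i$, which is $t(t+1)/2$. If $\Phi$ is valid, then Lemma~\ref{lem:instance} gives
\[
\frac12\sum_jk_j(i(\Phi))\le C(\sigma,\vec p^*)\le\frac t{16}\cdot4t.
\]
So $\sum_jk_j(i(\Phi))\le t^2/2$, and the output is not $i(\Phi)$.
\end{proof}

An adaptive algorithm sees the solutions of the earlier levels, so we cannot use the same tuple at every level. We use independent tuples instead, and supply the earlier solutions as advice.

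\begin{lemma}\label{lem:adaptelim}
Suppose that a randomized adaptive algorithm runs in time $\mathcal T$ and has ratio at most $t/128$ on the instances $\mathcal I$. Then there is an eliminator computed by a circuit of size polynomial in $\mathcal T$, $t$ and $m$.
\end{lemma}
\begin{proof}
For valid $\Phi_1,\dots,\Phi_t$ and a level $j$, simulate the algorithm as follows. In levels before $j$, answer $0$ for the coins and follow $\vec p^*$ for the other variables. In level $j$, answer $1$ for the coin and $0$ for every candidate. End the simulation when the algorithm stops, or just before its total cost would exceed $tK^{j-1}/4$. Auxiliary variables of level $j$ and all variables of later levels cost at least $tK^{j-1}$, so they are never tested. In particular, the simulation needs solutions only for the levels before $j$.

Let $\mathcal L_j$ be the list of level-$j$ candidates tested, so $|\mathcal L_j|\le t/4$. If the key is not in $\mathcal L_j$, then all answers agree with the true run under $\vec p^*$ on $F_j$. That run must test the key, so it costs more than $tK^{j-1}/4$. Therefore, with probabilities taken over the algorithm's random bits,
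\[
\frac t8\sum_{j=1}^t\Pr[i(\Phi_j)\notin\mathcal L_j]\le\frac t{128}\cdot4t.
\]
So for a uniformly random $j$, we have $i(\Phi_j)\in\mathcal L_j$ with probability at least $3/4$.

Let $\nu$ be any distribution on valid tuples. Fix one solution of~\eqref{eq:ss} for each valid tuple, and draw $\Phi_1,\dots,\Phi_t$ independently from $\nu$. By averaging, we can fix $j$, the random bits and all tuples other than $\Phi_j$, while keeping the success probability at least $3/4$. We hard-wire these, together with the solutions for the earlier levels. This gives a circuit of polynomial size that maps $\Phi$ to a list of at most $t/4$ indices. For $\Phi\sim\nu$, the list contains $i(\Phi)$ with probability at least $3/4$.

There are finitely many tuples, and finitely many circuits of this size. By the minimax theorem, some distribution over such circuits succeeds with probability at least $3/4$ on every valid tuple. The number of tuples is $2^{O(tm\log m)}$. By Hoeffding's inequality and a union bound, there are $O(tm\log m)$ circuits such that, for every valid $\Phi$, more than half of their lists contain $i(\Phi)$. On any input, some index is in at most a quarter of the lists. The eliminator outputs such an index.
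\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(a) Take $t=m^d$, where $d$ is a constant integer with $d/(2d+1)>\frac12-\epsilon$. Since $n=O(m^{2d+1})$, we have $n^{1/2-\epsilon}\le t/128$ for large $m$. Lemmas~\ref{lem:permelim} and~\ref{lem:prune} then solve 3-SAT in polynomial time.

(b) A 3-CNF formula on $v$ variables without repeated clauses has size $m=O(v^3)$. Take $t=\lceil m^{1/4}\rceil$ and $N=tK^t$. All costs lie in $\{1,\dots,N\}$. Multiply all weights and the threshold by $N+1$. Then add dummy tests with weight $1$, cost $1$ and pass probability $0$, until there are $N$ tests. The dummy tests do not affect $f$. So Lemmas~\ref{lem:instance}--\ref{lem:adaptelim} still hold, with these tests listed last in $\sigma^*$ and answered $0$ in the simulation.

We have $\log N=\Theta(t\log m)$, and so $t=\Theta(\log N/\log\log N)$. A ratio of $o(\log N/\log\log N)$ is therefore below $t/128$ for large $m$. Lemmas~\ref{lem:permelim} and~\ref{lem:prune} then solve 3-SAT in time $N^{O(1)}=2^{O(v^{3/4}\log v)}$.

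(c) Use the same parameters, with Lemma~\ref{lem:adaptelim} in place of Lemma~\ref{lem:permelim}. We obtain circuits for 3-SAT of polynomial size and of size $2^{o(v)}$, respectively.
\end{proof}

For polynomially bounded costs, a factor of $\log\log n$ remains between Theorem~\ref{thm:general} and Theorem~\ref{thm:hard}(b). We leave this gap open.

\subsection{The Adversary Problem}

\begin{proposition}\label{prop:adv}
For halfspace evaluation on interval instances, it is NP-hard to distinguish $\adv(\sigma)=0$ from $\adv(\sigma)=1$ for a given permutation $\sigma$.
\end{proposition}
\begin{proof}
Take a subset sum instance with positive integers $b_1,\dots,b_{n-1}$ and target $T\le\sum_ib_i$. Test $i<n$ has weight $2b_i$ and cost $0$. Test $n$ has weight $1$ and cost $1$. All intervals are $[0,1]$, the threshold is $2T+1$, and $\sigma=\langle1,\dots,n\rangle$. By~\eqref{eq:open}, test $n$ is performed exactly if the other tests have total score $2T$. So $\adv(\sigma)=1$ if some subset sums to $T$, and $\adv(\sigma)=0$ otherwise.
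\end{proof}

\end{document}
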